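# Undamped purity oscillations in closed systems of interacting Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The purity of a subsystem's single-particle density matrix has been found numerically to oscillate when two independent condensates are coupled in a closed lattice [arXiv:1905.11671]. With interactions these oscillations decay, and they cover only part of the possible range. We prove that both limitations can be removed. In a chain of wells whose reservoir consists of internal states with a state-independent repulsion, the purity of $N$ atoms follows an explicit periodic function up to an error of order $1/N$. This holds for all times and every interaction strength, and the function can run from one to zero. For a single species with only on-site interactions, a tilted ladder shows oscillations of full amplitude for a time that grows at least linearly with the rung coupling. In the previously studied ring of six wells, by contrast, the damping time does not grow with the coupling. The oscillations are visible in the average interference contrast.

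## I. Introduction

Balanced gain and loss of particles can be described by $\mathcal{PT}$-symmetric Hamiltonians [1]. In a Bose-Einstein condensate it has a signature that a single mean-field wave function cannot show. Dast et al. [2] found from a master equation that the coherence of the condensate is periodically lost and restored. For a subsystem of $M$ wells the coherence is measured by the purity

$$
P=\frac{1}{M-1}\left[M\,\frac{\operatorname{tr}\sigma^2}{(\operatorname{tr}\sigma)^2}-1\right]\in[0,1],\qquad \sigma_{ij}=\langle a_i^\dagger a_j\rangle. \tag{1}
$$

Gain and loss can also be supplied by the remaining wells of a closed lattice [3]. Stysch et al. [4] showed numerically that purity oscillations then survive. In a ring of six wells with $N=70$ interacting atoms their best parameters gave oscillations between about $1$ and $0.35$, with a slowly decreasing amplitude. They obtained long-lived oscillations in a chain of four wells without interactions.

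Khripkov and Vardi [5] had earlier found an exchange of purity between two dimers without net particle transfer, which interactions also damp. Exactly periodic revivals are known when tunneling is switched off [6], but then the wells exchange no particles, and the period diverges in the mean-field limit.

We ask whether independent, interacting condensates in a closed system can show purity oscillations that have full amplitude and never decay. We prove that they can if the reservoir is formed by internal states with equal interaction constants. We then show that a tilt makes an ordinary single-species lattice imitate this situation for long times.

Several ingredients are known:

- Kuklov and Birman [7] showed that SU(2) symmetry protects Rabi oscillations of the populations. This is an example of a dynamical symmetry [8].
- Ashhab and Lobo [9] noted in mean-field theory that unequal populations can stabilize a two-component $\pi$ state in a double well.
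- The stability of mean-field states with decreasing occupation numbers has been proved with the energy-Casimir method [10].
- Our tilt is the magic-angle condition of Lee and Goldburg [11] from magnetic resonance.

Symmetry alone protects only the populations. The purity also depends on the spatial orbitals, and the essential step here is an all-time bound on their depletion in the full many-particle dynamics.

In Sec. II we determine what limits the ring of Ref. [4]. Section III treats the internal reservoir and contains the main result, Eq. (17). The ladder follows in Sec. IV, and conclusions are drawn in Sec. V. We set $\hbar=1$ and write the on-site interaction constant as $U=g/N$.

## II. Dynamics of condensates in a ring of six wells

The ring consists of the trimers $(1,2,3)$ and $(4,5,6)$. The tunneling strength is $J_1$ within a trimer and $J_2$ on the bonds 3–4 and 6–1. Each trimer starts with $N/2$ atoms in its mean-field ground state.

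For $N\to\infty$ at fixed $t$, $\sigma_{ij}/N$ converges to the average of $c_i^*c_j$ over solutions of the discrete Gross-Pitaevskii equation whose initial relative phase $\theta$ between the trimers is uniformly distributed [12]. For $g=0$ this holds at every $N$.

Symmetry enforces $c_1=c_3$ and $c_4=c_6$. We introduce the spinors $\psi_\pm=\big(c_1\pm c_4,\,(c_2\pm c_5)/\sqrt2\big)$, with weights $q_\pm=|\psi_\pm|^2$ and unit Bloch vectors $\mathbf r_\pm$. Initially $q_\pm=(1\pm\cos\theta)/2$.

Exchanging the trimers reverses $\psi_-$ and leaves the ensemble invariant, so cross terms between the two spinors average to zero. The purity of one trimer is therefore

$$
P=\tfrac14+\tfrac34|\bar{\mathbf r}|^2,\qquad \bar{\mathbf r}=\int_0^{2\pi}\frac{d\theta}{2\pi}\,(q_+\mathbf r_++q_-\mathbf r_-). \tag{2}
$$

For $g=0$ both Bloch vectors start at $\mathbf e_x$. They precess about the axes $(\sqrt{1-\lambda},0,\pm\sqrt\lambda)$ with frequency $\Omega$, where $\Omega^2=8J_1^2+J_2^2$ and $\lambda=J_2^2/\Omega^2$. This gives

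$$
P=\tfrac14+\tfrac34\left[1-2\lambda\sin^2(\Omega t/2)\right]^2. \tag{3}
$$

For $J_2=2J_1$ the minimum is $1/3$, close to the value found in Ref. [4].

To obtain the damping we take $N\to\infty$ first and then $g/J_1\to0$ at fixed $J_2/J_1$. First-order averaging [13] is accurate to $O(g/J_1)$ for bounded $gt$. The interaction energy per atom is

$$
\frac g8\sum_{s=1}^2 s\left[|\psi_{+s}|^4+|\psi_{-s}|^4+4|\psi_{+s}|^2|\psi_{-s}|^2+2\operatorname{Re}\,\psi_{+s}^2\psi_{-s}^{*2}\right].
$$

The last term oscillates with the frequencies $2J_2+m\Omega$, $|m|\le2$. It averages to zero except at the resonance $2J_2=\Omega$, which we exclude. Then $q_\pm$ are constant, and $\mathbf r_\pm$ acquires an additional rotation about $\mathbf e_z$ at the rate

$$
B_\pm=\frac g8\left[3(q_\pm z_\pm+2q_\mp z_\mp)-1-q_\mp\right].
$$

Here $z_\pm$ is the third component of $\mathbf r_\pm$, which to lowest order equals $\pm\sqrt{\lambda(1-\lambda)}(1-\cos\Omega t)$.

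In the freely precessing frame, $\mathbf e_z$ has a second component proportional to $\sin\Omega t$ and the third component $\lambda+(1-\lambda)\cos\Omega t$. Averaging $B_\pm\,\mathbf e_z\times\mathbf e_x$ over a period gives, at the times $t=2\pi n/\Omega$,

$$
\mathbf r_\pm=\mathbf e_x+\frac{gt}{8}\left[\pm\kappa(1-3q_\mp)-\lambda(1+q_\mp)\right]\mathbf e_y+O(g^2t^2),
$$

with $\kappa=\frac32(3\lambda-1)\sqrt{\lambda(1-\lambda)}$.

By Eq. (2), $1-P$ is $3/4$ of the variance of these vectors. A small shift of $t$ adds opposite constants to the two $y$ components, so at the top of a revival only the variance within each sign remains. Under the normalized weight $2q_\pm$, the variance of $q_\mp$ is $1/16$. Hence

$$
1-P_{\max}=\frac{3}{4096}\left[\lambda^2+\tfrac{81}{4}\lambda(1-\lambda)(3\lambda-1)^2\right](gt)^2+O(|gt|^3)+O(g/J_1). \tag{4}
$$

For $J_2/J_1=\frac12,1,2,3$ the bracket equals $0.49$, $0.90$, $0.11$ and $2.03$. This is consistent with the observation [4] that $J_2=2J_1$ is the best of these choices and that $J_2=3J_1$ decays fastest.

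The bracket never vanishes for $J_2\ne0$. Thus the revivals lose a fixed amount after a time of order $1/g$, however large the particle number and the tunneling strengths are.

## III. Dynamics of condensates with an internal reservoir

We now consider an open chain of $M$ wells and atoms with $K$ internal states, $2\le K\le M$. The subsystem consists of the $M$ modes of internal state 1. The other internal states form the reservoir.

The chain is described by a real symmetric tridiagonal matrix $h$ with $h_{j,j+1}<0$. Its tunneling strengths and on-site energies are otherwise arbitrary, as is the interaction strength $g\ge0$.

State $\alpha$ initially holds $N_\alpha=p_\alpha N$ atoms, with $p_1>\dots>p_K>0$. We put $p_k=0$ for $k>K$. The symbol $C$ denotes constants that depend only on $h$, $g$ and the $p_\alpha$.

### A. Initial state

We need real orthonormal orbitals that solve the stationary Gross-Pitaevskii equations

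$$
(h+g\operatorname{diag}\rho)\,\varphi_k=\mu_k\varphi_k,\qquad \rho_j=\sum_{\alpha=1}^Kp_\alpha\varphi_\alpha(j)^2, \tag{5}
$$

with $\mu_1<\dots<\mu_M$. For $g=0$ they are the eigenvectors of $h$.

For $g>0$, note that the matrix in Eq. (5) is tridiagonal with nonzero off-diagonal elements. Its eigenvalues are therefore simple and smooth functions of $\rho\in\mathbb R^M$. Consider

$$
\Phi(\rho)=\sum_{r=1}^K(p_r-p_{r+1})(\mu_1+\dots+\mu_r)-\frac g2|\rho|^2.
$$

By Ky Fan's principle [14], the sum of the $r$ lowest eigenvalues is the minimum of the trace over $r$-dimensional subspaces, so it is concave in $\rho$. Hence $\Phi$ is strictly concave, tends to $-\infty$ for large $|\rho|$, and has a unique maximum. By the Hellmann-Feynman formula, the condition $\nabla\Phi=0$ is the second of Eqs. (5).

If $h$ is mirror symmetric, uniqueness makes $\rho$ symmetric. Since $\varphi_k$ has $k-1$ sign changes, $\varphi_1$ is then even and $\varphi_2$ is odd.

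Let $a_{j\alpha}$ annihilate an atom in well $j$ and state $\alpha$, and put $b_{k\alpha}=\sum_j\varphi_k(j)a_{j\alpha}$. The initial state is a product of independent pure condensates,

$$
|\psi_0\rangle=\prod_{\alpha=1}^K\frac{(b_{\alpha\alpha}^\dagger)^{N_\alpha}}{\sqrt{N_\alpha!}}\,|0\rangle. \tag{6}
$$

### B. Many-particle dynamics

With $n_j=\sum_\alpha a^\dagger_{j\alpha}a_{j\alpha}$ and $E_{\alpha\beta}=\sum_ja^\dagger_{j\alpha}a_{j\beta}$, the Hamiltonian is $H=H_0+R$, where

$$
H_0=\sum_{i,j,\alpha}h_{ij}a^\dagger_{i\alpha}a_{j\alpha}+\frac g{2N}\sum_jn_j(n_j-1),\qquad R=\sum_{\alpha,\beta}\omega_{\alpha\beta}E_{\alpha\beta}. \tag{7}
$$

The Hermitian matrix $\omega$ describes Rabi couplings, which provide the gain and loss of the subsystem.

Every $E_{\alpha\beta}$ commutes with $H_0$. The state $|\chi(t)\rangle=e^{iRt}|\psi(t)\rangle$ therefore evolves with $H_0$ alone. With $u(t)=e^{-i\omega t}$, the subsystem's density matrix in the orbital basis is

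$$
\sigma_{kl}(t)=\sum_{\alpha,\beta}u_{1\alpha}^*u_{1\beta}\,\langle b^\dagger_{k\alpha}b_{l\beta}\rangle_\chi. \tag{8}
$$

We write $m_{k\alpha}=b^\dagger_{k\alpha}b_{k\alpha}$ for the filling levels of the orbitals. Completing the square in the interaction gives

$$
H_0=\sum_{k,\alpha}\mu_km_{k\alpha}+V+\text{const},\qquad V=\frac g{2N}\sum_j(n_j-N\rho_j)^2\ge0.
$$

We also define

$$
Q=\sum_{\alpha,\beta}(E_{\alpha\beta}-N_\alpha\delta_{\alpha\beta})^\dagger(E_{\alpha\beta}-N_\alpha\delta_{\alpha\beta}),
$$

$$
\Delta=\min_{r<M}(\mu_{r+1}-\mu_r),\qquad \delta=\min_{r\le K}(p_r-p_{r+1}),\qquad \Lambda=\Delta+\frac{\mu_M-\mu_1}{2\delta}.
$$

The central object is the operator

$$
F=\sum_{k,\alpha}(\mu_k-\mu_\alpha)m_{k\alpha}+V+\frac\Lambda NQ. \tag{9}
$$

It differs from $H_0$ by a polynomial in the $E_{\alpha\beta}$, so it commutes with $H_0$.

In the state (6) the first sum vanishes. Moreover $\langle n_j\rangle=N\rho_j$ and $\sum_j\operatorname{Var}n_j\le N$. Finally, $\|E_{\alpha\beta}\psi_0\|^2=N_\beta$ for $\alpha\ne\beta$. Consequently

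$$
\langle F\rangle_{\chi(t)}=\langle F\rangle_{\psi_0}\le\frac g2+(K-1)\Lambda. \tag{10}
$$

### C. Dynamics of the filling levels

The number of atoms outside their original orbitals is $N_{\rm ex}=\sum_{k\ne\alpha}m_{k\alpha}$. Energy conservation alone does not bound it, because the reservoir atoms occupy excited orbitals. We will show, however, that every $N$-particle state satisfies

$$
\frac{\delta^2\Delta}{7}\left\langle N_{\rm ex}+\frac QN\right\rangle\le\langle F\rangle+C. \tag{11}
$$

We first prove the corresponding inequality for mean-field amplitudes. Let $\Psi$ be a complex $M\times K$ matrix with Frobenius norm $\|\Psi\|=1$. Define

$$
\gamma=\Psi\Psi^\dagger,\quad G=\Psi^\dagger\Psi,\quad \hat p=\operatorname{diag}(p_1,\dots,p_K),\quad \gamma_0=\operatorname{diag}(p_1,\dots,p_M),\quad O=G-\hat p,
$$

$$
f=\sum_{k,\alpha}(\mu_k-\mu_\alpha)|\Psi_{k\alpha}|^2+\Lambda\|O\|^2,\qquad d=\sum_{k\ne\alpha}|\Psi_{k\alpha}|^2.
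$$

The matrices $\gamma$ and $G$ have the same nonzero eigenvalues. Set $D_r=\sum_{k\le r}(G_{kk}-\gamma_{kk})$, with $G_{kk}=0$ for $k>K$. For $r\ge K$ we have $D_r\ge0$, because both matrices have unit trace.

For $r<K$, let $\Pi$ project onto eigenvectors for the $r$ largest eigenvalues of $G$, and let $\Pi_0$ project onto the first $r$ basis vectors. Ky Fan's principle gives $\sum_{k\le r}\gamma_{kk}\le\operatorname{tr}\Pi G$. With $s=\sum_{\alpha>r}\Pi_{\alpha\alpha}$ one has $\|\Pi-\Pi_0\|^2=2s$ and $\operatorname{tr}(\Pi-\Pi_0)\hat p\le-\delta s$. Therefore

$$
-D_r\le\operatorname{tr}(\Pi-\Pi_0)G\le-\delta s+\sqrt{2s}\,\|O\|\le\frac{\|O\|^2}{2\delta}.
$$

Thus $\tilde D_r=D_r+\|O\|^2/(2\delta)$ is nonnegative for all $r$. Summation by parts and the choice of $\Lambda$ give

$$
f=\sum_{r<M}(\mu_{r+1}-\mu_r)\tilde D_r+\Delta\|O\|^2\ge\Delta\Big(\sum_{r<M}\tilde D_r+\|O\|^2\Big). \tag{12}
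$$

Using $\operatorname{tr}\gamma^2=\operatorname{tr}G^2$ and summing by parts again, we obtain

$$
\|\gamma-\gamma_0\|^2=\|O\|^2+2\sum_{r<M}(p_r-p_{r+1})D_r\le\frac{2f}\Delta. \tag{13}
$$

The identity $\gamma\Psi=\Psi G$ can be written as

$$
\gamma_0\Psi-\Psi\hat p=(\gamma_0-\gamma)\Psi+\Psi O.
$$

The left side has the elements $(p_k-p_\alpha)\Psi_{k\alpha}$, and $|p_k-p_\alpha|\ge\delta$ for $k\ne\alpha$. Equations (12) and (13) then imply $\delta\sqrt d\le(1+\sqrt2)\sqrt{f/\Delta}$. Since $\delta\le1$,

$$
\frac{\delta^2\Delta}{7}\left(d+\|O\|^2\right)\le f. \tag{14}
$$

To pass to the many-particle system we use the quantitative quantum de Finetti theorem [15]. For any state of $N$ bosons in $\mathcal D$ modes there is a probability measure $\mathcal P$ on unit vectors $\Psi$ such that the normalized $n$-particle density matrices $\Gamma^{(n)}$ obey

$$
\operatorname{tr}\left|\Gamma^{(n)}-\int|\Psi^{\otimes n}\rangle\langle\Psi^{\otimes n}|\,d\mathcal P\right|\le\frac{4n\mathcal D}N.
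$$

We apply it with $\mathcal D=MK$ and $n=1,2$. Normal ordering changes $Q$ by an operator of norm $O(N)$. Uniformly in the state, we therefore have

$$
\frac{\langle m_{k\alpha}\rangle}N=\int|\Psi_{k\alpha}|^2d\mathcal P+O(N^{-1}),\qquad \frac{\langle Q\rangle}{N^2}=\int\|O\|^2d\mathcal P+O(N^{-1}).
$$

Integrating Eq. (14), multiplying by $N$ and using $V\ge0$ proves Eq. (11). Together with Eq. (10) it yields

$$
\langle N_{\rm ex}\rangle_{\chi(t)}\le C\qquad\text{for all }t\text{ and }N. \tag{15}
$$

### D. Oscillations of the purity

Let $w_\alpha(t)=|u_{1\alpha}(t)|^2$ and define

$$
P_0(t)=\frac1{M-1}\left[M\,\frac{\sum_\alpha(p_\alpha w_\alpha)^2}{\left(\sum_\alpha p_\alpha w_\alpha\right)^2}-1\right]. \tag{16}
$$

**Main result.** *For every $g\ge0$ and every coupling matrix $\omega$, the initial state (6) gives*

$$
\sup_{t\in\mathbb R}|P(t)-P_0(t)|\le\frac CN. \tag{17}
$$

To prove this, note that $\chi(t)$ has sharp particle numbers $N_\alpha$. Only the terms $\alpha=\beta$ contribute to Eq. (8), and so

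$$
\operatorname{tr}\sigma=N\sum_\alpha p_\alpha w_\alpha\ge Np_K.
$$

By Eq. (15), $\sigma_{kk}=Np_kw_k+O(1)$, where the first term is absent for $k>K$. For $k\ne l$ at least one of the two indices differs from $\alpha$. The Cauchy-Schwarz inequality then gives

$$
|\langle b^\dagger_{k\alpha}b_{l\alpha}\rangle|^2\le\langle m_{k\alpha}\rangle\langle m_{l\alpha}\rangle\le CN.
$$

It follows that $\operatorname{tr}\sigma^2=N^2\sum_\alpha(p_\alpha w_\alpha)^2+O(N)$, which proves Eq. (17).

The amplitude is set by $\omega$. Let $q^{-1}=\sum_{\alpha\ge2}p_\alpha^{-1}$, choose

$$
\omega_{1\alpha}=\omega_{\alpha1}=\frac\Omega2\sqrt{q/p_\alpha}\qquad(\alpha\ge2),
$$

and set all other elements to zero. Then

$$
p_1w_1=p_1\cos^2(\Omega t/2),\qquad p_\alpha w_\alpha=q\sin^2(\Omega t/2)\quad(\alpha\ge2). \tag{18}
$$

Hence $P_0=1$ at all multiples of $2\pi/\Omega$. When $\tan^2(\Omega t/2)=p_1/q$, all $K$ weights are equal and

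$$
P_0=\frac{M/K-1}{M-1}. \tag{19}
$$

This is the smallest purity of any matrix of rank $K$. For $K=M$ it is zero, so the purity falls below $C/N$ and rises above $1-C/N$ in every period.

The oscillation can also be made exactly periodic at finite $N$. The operators $F$, $H_0$ and $E_{\alpha\alpha}$ commute. In the sector $E_{\alpha\alpha}=N_\alpha$, take a common eigenvector with the lowest eigenvalue of $F$ as the initial state. It satisfies the bound (10), and hence Eq. (17). Its $\chi(t)$ is stationary, so $P(t)$ has exactly the period $2\pi/\Omega$.

### E. Interference contrast in a double well

The average contrast in an interference of wells $i$ and $j$ is $\nu_{ij}=2|\sigma_{ij}|/(\sigma_{ii}+\sigma_{jj})$, with $\sigma$ in the basis of the wells [16]. It is accessible in all the setups above through

$$
\sigma_{ij}=N\sum_\alpha p_\alpha w_\alpha\varphi_\alpha(i)\varphi_\alpha(j)+O(\sqrt N).
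$$

For a symmetric double well with $K=2$ and tunneling strength $J$ we can give explicit constants. The orbitals are $\varphi_{1,2}=(1,\pm1)/\sqrt2$, so the minority condensate starts with a phase difference $\pi$ between the wells.

Write $\bar m_{k\alpha}=\langle m_{k\alpha}\rangle_\chi$. Mirror symmetry makes $\sigma$ diagonal in the orbital basis. Thus $\nu_{12}=|S|$ and $P=S^2$ hold exactly, with

$$
S=\frac{w_1(N_1-2\bar m_{21})-w_2(N_2-2\bar m_{12})}{w_1N_1+w_2N_2}. \tag{20}
$$

Here $\mu_2-\mu_1=2J$, and initially $\langle V\rangle=g/4$. Energy conservation therefore gives

$$
\bar m_{21}\le\bar m_{12}+\frac g{8J}. \tag{21}
$$

A second inequality follows from the conserved quantity $\|E_{12}\chi\|^2=N_2$, where $E_{12}=b^\dagger_{11}b_{12}+b^\dagger_{21}b_{22}$. Put $\xi=\sqrt{N_2/N_1}<1$. Any two vectors satisfy $\|x+y\|^2\ge(1-\xi)(\|x\|^2-\|y\|^2/\xi)$. Using $m_{11}=N_1-m_{21}$ and $m_{22}=N_2-m_{12}$, we find

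$$
\begin{aligned}
N_2&\ge(1-\xi)\left\langle(N_1-m_{21}+1)m_{12}-\xi^{-1}(m_{21}+1)(N_2-m_{12})\right\rangle\\
&\ge(1-\xi)N_1\left[\bar m_{12}-\xi(\bar m_{21}+1)\right].
\end{aligned}
$$

The second step drops the nonnegative terms $(\xi^{-1}-1)m_{21}m_{12}$ and $(1+\xi^{-1})m_{12}$. Hence $\bar m_{12}\le\xi\bar m_{21}+\xi/(1-\xi)$. Combining this with Eq. (21), we obtain for all times

$$
\bar m_{12},\ \bar m_{21}\le X=\frac\xi{(1-\xi)^2}+\frac g{8J(1-\xi)}. \tag{22}
$$

With the coupling (18), $S\ge1-2X/N_1$ at even multiples of $\pi/\Omega$, and $S\le-1+2X/N_2$ at odd multiples. If $2X<N_2$, then $S$ passes through zero in between.

As an example we take $N=70$ and $g=J$, as in Ref. [4], and choose $N_1=63$ and $N_2=7$. Then $X=15/16$. In every period, without any limit on time, the purity and the contrast vanish exactly at least twice and return to $P>0.94$ and $\nu_{12}>0.97$.

## IV. Dynamics of condensates in a tilted ladder

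We return to a single species with only on-site interactions. The index $\alpha=1,2$ now labels two copies of a mirror-symmetric chain $h$, and leg 1 is the subsystem. Opposite wells are coupled with strength $J_2$, and the legs are offset in energy by $\sqrt2J_2$:

$$
H=\sum_{i,j,\alpha}h_{ij}a^\dagger_{i\alpha}a_{j\alpha}+R+\frac g{2N}\sum_{j,\alpha}n_{j\alpha}(n_{j\alpha}-1),\qquad
\omega=J_2\begin{pmatrix}1/\sqrt2&-1\\-1&-1/\sqrt2\end{pmatrix}, \tag{23}
$$

where $n_{j\alpha}=a^\dagger_{j\alpha}a_{j\alpha}$. For $M=2$ and $M=3$ these lattices arise from the four-well chain and the six-well ring of Ref. [4] by adding one bond and the tilt.

In this section the orbitals, the initial state (6), $H_0$ and $F$ are those of Sec. III with $K=2$ and with $g$ replaced by $2g/3$. We put $\Omega=\sqrt6J_2$, so that $w_2=1-w_1=\frac23\sin^2(\Omega t/2)$.

**Result for the ladder.** *For every $g\ge0$, with $C$ independent of $N$, $\Omega$ and $t$,*

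$$
|P(t)-P_0(t)|\le C\sqrt\eta,\qquad \eta=\frac1N+\frac{1+|t|}\Omega. \tag{24}
$$

For the proof, let $\mathbf S_j$ be the Schwinger spin of rung $j$. It satisfies $S_{jz}=(n_{j1}-n_{j2})/2$ and $\mathbf S_j^2=n_j(n_j+2)/4$. Then

$$
\tfrac12\sum_\alpha n_{j\alpha}(n_{j\alpha}-1)=\tfrac13n_j(n_j-1)+S_{jz}^2-\tfrac13\mathbf S_j^2.
$$

Thus $H=H_0+R+W$ with $W=(g/N)\sum_j(S_{jz}^2-\mathbf S_j^2/3)$. The state $\chi=e^{iRt}\psi$ evolves with $H_0+W(t)$, where $W(t)=e^{iRt}We^{-iRt}$.

The operator $R$ rotates all spins with frequency $\Omega$ about an axis $\mathbf n$ with $n_z^2=1/3$. It turns $S_{jz}$ into $\mathbf e(t)\cdot\mathbf S_j$, and the average over a period is

$$
\overline{e_ae_b}=n_z^2\,n_an_b+\tfrac12(1-n_z^2)(\delta_{ab}-n_an_b)=\tfrac13\delta_{ab}.
$$

Hence $W(t)$ has zero mean. Its integral $Y(t)=\int_0^tW(t')\,dt'$ is periodic, with coefficients of order $1/\Omega$.

Call an operator *extensive* if it is a sum of boundedly many terms $N^{1-n}A_1\cdots A_n$, where each $A_i$ has the form $a^\dagger a$ and both $n$ and the coefficients are bounded uniformly in $N$, $\Omega$ and $t$. Such an operator has norm at most $CN$. The commutator of two extensive operators is extensive, because it contains one factor $A_i$ less than their product.

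The operators $H_0$, $F$, $W(t)$ and $\Omega Y(t)$ are extensive. Put $Z=i[Y,F]$. Since $[H_0,F]=0$,

$$
\frac d{dt}\langle F-Z\rangle_\chi=-i\langle[H_0+W(t),Z]\rangle_\chi.
$$

Both $Z$ and the commutator on the right have norm at most $CN/\Omega$. With the initial value from Eq. (10), this gives $\langle F\rangle_\chi\le CN\eta$. Equation (11), which holds for every state, then yields

$$
\langle N_{\rm ex}\rangle_\chi\le CN\eta,\qquad \langle Q\rangle_\chi\le CN^2\eta.
$$

We may assume that $\eta$ is small, since otherwise Eq. (24) is trivial. The terms in Eq. (8) are of three kinds:

- Terms with $k\ne\alpha$ or $l\ne\beta$ are $O(N\sqrt\eta)$ by the Cauchy-Schwarz inequality.
- The two bounds above give $\langle m_{\alpha\alpha}\rangle_\chi=Np_\alpha+O(N\sqrt\eta)$.
- The terms $\langle b^\dagger_{11}b_{22}\rangle_\chi$ and its conjugate vanish. The state $\chi$ keeps a definite mirror parity, and this operator is odd.

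Therefore $\sigma_{kl}/N=\delta_{kl}\,p_kw_k+O(\sqrt\eta)$. Since $\sum_\alpha p_\alpha w_\alpha\ge p_2$, Eq. (24) follows.

The two weights become equal when $w_2=p_1$, which occurs in every period if $1/2<p_1\le2/3$. For four wells and $p_1=2/3$ the limiting purity is

$$
P_0(t)=\left[\frac{3(1+\cos\Omega t)}{5+\cos\Omega t}\right]^2. \tag{25}
$$

It runs from one to zero, and $P=\nu_{12}^2$ again holds exactly.

For any tolerance and sufficiently large $N$ and $\Omega$, Eq. (24) guarantees this behavior for a time proportional to $\Omega$, that is, for a number of periods proportional to $\Omega^2$. According to Eq. (4), the ring stays within a small tolerance only for a number of periods proportional to $\Omega$.

The same argument covers a small violation of the symmetry in Sec. III for $K=2$ and a mirror-symmetric chain. If the interaction constants differ by a fraction $\epsilon$, then $W$ is $\epsilon$ times an extensive operator, and $|d\langle F\rangle/dt|\le C\epsilon N$. Equation (24) then holds with $\eta=1/N+\epsilon|t|$.

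## V. Conclusion

We have proved that purity oscillations in a closed interacting system can have full amplitude and last forever. With a reservoir of internal states and a state-independent repulsion of any strength, independent condensates follow the curve (16) to within $C/N$ at all times. In a double well the bound is explicit and already effective for 70 atoms, and the purity equals the squared average contrast.

The unlimited lifetime relies on equal interaction constants and unequal populations. For a single species with on-site interactions we have proved a finite lifetime that grows at least linearly with the rung coupling of a tilted ladder. We have not determined whether this growth is optimal. It already exceeds that of the six-well ring, whose damping time at weak interaction remains of order $1/g$.
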